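# A fixed-point proof of rigidity for multisections of the universal plane cubic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yao proved that a continuous choice of 27 distinct points on every smooth plane cubic is homotopic to the choice of the sextactic points, and that there is no continuous choice of $36k+18$ points. We give a short proof of the structure theorem behind these results, using only covering spaces and the classical geometry of cubics. The same argument excludes the remaining open degrees $108k+45$ and $108k+63$. Thus one can continuously choose $n$ distinct points on every smooth plane cubic if and only if $n\equiv 0,9,27,36,72,81$ or $99 \pmod{108}$.

## 1. Introduction

Let $\mathcal X$ be the connected manifold of smooth cubic curves in $\mathbb{CP}^2$. Let $E=\{(C,x):C\in\mathcal X,\ x\in C\}$, with projection $\pi:E\to\mathcal X$.

A *multisection of degree $n$* is an $n$-sheeted covering $p:M\to\mathcal X$, possibly disconnected, together with a continuous injection $s:M\to E$ such that $\pi s=p$. We write $M_C=p^{-1}(C)$, and for $m\in M_C$ we regard $s(m)$ as a point of $C$. Two multisections are *homotopic* if, after their coverings are identified by an isomorphism, their maps to $E$ are joined by a homotopy $s_t$ with $\pi s_t=p$. The intermediate maps $s_t$ need not be injective. These are the "virtual sections" and homotopies of [Y].

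Take any flex as the origin of the group law on $C$, and put
$$T_k=\{(C,x)\in E:\ 3x \text{ has order exactly } k\}.$$
This does not depend on the flex chosen. The multisections $T_1,T_2,T_3,T_4$ have degrees $9,27,72,108$. The points of $T_1$ are the flexes, and those of $T_2$ are the sextactic points.

### Previous results

Farb [F] asked for which $n$ multisections exist, and when they are unique up to homotopy. Chen [C] proved that $9\mid n$. Banerjee and Chen [BC] proved uniqueness in degree 9 and nonexistence in degree 18. Their constructions, together with the classical ones, realize every positive degree
$$n\equiv 0,\ 9,\ 27,\ 36,\ 72,\ 81\ \text{ or }\ 99 \pmod{108}. \tag{$*$}$$
The strongest obstruction known to us is due to Yao [Y, Proposition 6.2 and Theorems 1.2–1.4].

**Theorem A (Yao).** *Every multisection is a disjoint union $M^*\sqcup M^0$ of two possibly empty multisections, such that*

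- *$M^*$ is empty or homotopic to $T_1$, $T_2$ or $T_1\sqcup T_2$;*
- *every component of $M^0$ has degree divisible by $36$.*

*In particular:*

1. *every multisection of degree $27$ is homotopic to $T_2$;*
2. *every connected multisection is homotopic to $T_1$ or $T_2$, or has degree divisible by $36$;*
3. *there is no multisection of degree $36k+18$.*

The numbered statements follow at once from the decomposition, since $M^*$ has degree $0$, $9$, $27$ or $36$.

### What is new

Our main contribution is a short, elementary proof of Theorem A. The proof in [Y] uses:

- the Dolgachev–Libgober computation of $\pi_1(\mathcal X)$ and its refinements in [BC];
- obstruction theory with twisted coefficients;
- the uniqueness of roots of braids up to conjugacy;
- an Euler class computation, by way of the Earle–Eells theorem and a spectral sequence.

We replace all of these by one lemma. The group $\mathrm{SL}_3(\mathbb C)$ acts on $M$, and $s$ need not be equivariant. Nevertheless, the fixed points in $M_C$ of a nontrivial symmetry of $C$ inject into its fixed points on $C$, by an explicit formula. This formula also gives the homotopy in Theorem A, which moves points along straight lines. We use no result of [C], [BC] or [Y].

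The lemma also settles the degrees left open in [Y]. These are $108k+45$ and $108k+63$ in general, and $108k+36$ for connected multisections. To our knowledge the obstructions in the next theorem are new.

**Theorem B.** *In Theorem A, every component of $M^0$ has degree divisible by $108$, with at most one exception, whose degree is $72$ modulo $108$. Consequently, a multisection of degree $n\ge1$ exists if and only if $n$ satisfies $(*)$, and every multisection of degree $36$ is homotopic to $T_1\sqcup T_2$.*

Theorem A is proved in Sections 2–4, and Theorem B in Section 5.

**Sources of ideas.** The map $g\mapsto g^{-1}s(gm)$ and part (a) of the lemma are adapted from Chen [C]. Sorting components by means of the elliptic involution, and then using an element of order 4, follows Yao [Y]. The last step of part (b) is the standard proof of the two-dimensional Borsuk–Ulam theorem. Elements of finite order are used for a similar section problem on the sphere by L. Chen and Salter [CS], building on work of Gonçalves and Guaschi.

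## 2. Standard facts

Put $G=\mathrm{SL}_3(\mathbb C)$, and let $\mu_3\subset G$ be the group of scalar matrices. The group $G$ acts on $\mathcal X$ and on $E$. Every smooth cubic $C$ contains four points in general position, so the elements of $G$ that fix $C$ pointwise are exactly those of $\mu_3$. For the classical facts on cubics below, see [BK, §7] and [S, Chapters III and VI].

**Lifting.** The group $G$ is connected and simply connected. So the lifting criterion for covering spaces gives:

> **(L)** Let $A\to B$ be a covering, $M$ a manifold, and $f:G\times M\to B$ a continuous map. Every continuous lift of $f|_{\{1\}\times M}$ to $A$ extends uniquely to a continuous lift of $f$.

**Translations.** Locally over $\mathcal X$, integrating a holomorphic 1-form identifies $E$ with a continuous family of tori $\mathbb C/\Lambda$. Let $V_C$ be the complex line of holomorphic vector fields on $C$. For $v\in V_C$, write $x\mapsto x+v$ for its time-one flow. If $C=\mathbb C/\Lambda$, then $V_C=\mathbb C$ and this is ordinary addition. The lines $V_C$ form a bundle $V\to\mathcal X$, and the local description shows that
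$$E\times_{\mathcal X}V\longrightarrow E\times_{\mathcal X}E,\qquad (x,v)\longmapsto(x,\,x+v) \tag{1}$$
is a covering.

If $h\in G$ preserves $C$, let $\lambda(h)\in\mathbb C^*$ be the scalar by which $h^{-1}$ acts on $V_C$, so that
$$h^{-1}(x+v)=h^{-1}x+\lambda(h)v .$$
Then $\lambda$ is a homomorphism on the stabilizer of $C$. Its kernel consists of the elements that act on $C$ as translations.

**Legendre form.** Let $o$ be a flex of $C$, and let $q$ be a point of order 2 for the origin $o$. Some element of $G$ carries $(C,o,q)$ to $(L_t,[0{:}1{:}0],[0{:}0{:}1])$, where
$$L_t:\ Y^2Z=X(X-Z)(X-tZ),\qquad t\in\mathbb C\setminus\{0,1\}.$$
This is the Weierstrass form, with the root corresponding to $q$ moved to $0$ and another root scaled to $1$. We need two consequences.

**(F1)** *The spaces $T_1$ and $T_2$ are connected.* Every sextactic point $q$ has order 2 for some flex as origin, namely the flex $4q$. So each of $T_1,T_2$ is a continuous image of $G\times(\mathbb C\setminus\{0,1\})$.

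**(F2)** *For each flex $o$ of $C$, the involution $x\mapsto 2o-x$ of $C$ is induced by a matrix $r_o\in G$ of order $2$, which depends continuously on $(C,o)\in T_1$.* In Legendre coordinates, take $r_o=\operatorname{diag}(-1,1,-1)$. Its class in $\mathrm{PGL}_3(\mathbb C)$ varies continuously, because it is determined by the images of four points of $C$ in general position. The matrix $r_o$ is the unique representative of that class with trace $-1$, so it too varies continuously.

For distinct flexes $o,o'$, the product $r_or_{o'}$ acts on $C$ as translation by $2(o-o')$, which has order 3. In particular, the nine translations by 3-torsion points are all induced by elements of $G$. These elements form a subgroup $K_C\supset\mu_3$ of order 27.

## 3. The fixed-point lemma

Fix a multisection $(M,p,s)$. By (L), the map $(g,m)\mapsto g\,p(m)$ lifts to a continuous map $G\times M\to M$, written $(g,m)\mapsto gm$, with $1m=m$. This is an action: as functions of $g$, both $g(hm)$ and $(gh)m$ lift the same map, and they agree at $g=1$. Since $G$ is connected, it preserves each component of $M$.

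Next apply (L) to the covering (1) and the map $(g,m)\mapsto\big(s(m),\,g^{-1}s(gm)\big)$. We obtain vectors $u(g,m)\in V_{p(m)}$, continuous in $(g,m)$, with
$$g^{-1}s(gm)=s(m)+u(g,m),\qquad u(1,m)=0. \tag{2}$$

**Lemma.** *Let $h\in G$ have finite order and preserve the cubic $C$. Put $\lambda=\lambda(h)$.*

*(a) If $\lambda=1$ and $h$ fixes a point of $M_C$, then $h\in\mu_3$.*

*(b) If $\lambda\ne1$, then*
$$c_h(m)=s(m)+\frac{u(h,m)}{1-\lambda}$$
*defines an injection from the fixed points of $h$ in $M_C$ to the fixed points of $h$ in $C$.*

*Proof.* Let $d$ be the order of $h$, and let $m\in M_C$ be fixed by $h$. By (2), we have $h^{-1}s(m)=s(m)+u(h,m)$. Hence, for all $g\in G$,
$$(gh)^{-1}s(ghm)=h^{-1}\big(s(m)+u(g,m)\big)=s(m)+u(h,m)+\lambda u(g,m).$$
It follows that
$$u(gh,m)=u(h,m)+\lambda u(g,m), \tag{3}$$
because the difference of the two sides lies in the period lattice of $C$, is continuous in $g$, and vanishes at $g=1$.

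(a) If $\lambda=1$, then (3) gives $0=u(h^d,m)=d\cdot u(h,m)$. So $h$ fixes $s(m)$. A translation of $C$ with a fixed point is the identity, so $h\in\mu_3$.

(b) Put $w=u(h,m)/(1-\lambda)$, so that $u(h,m)+\lambda w=w$. Then
$$h^{-1}c_h(m)=s(m)+u(h,m)+\lambda w=c_h(m),$$
so $h$ fixes $c_h(m)$. By (2) and (3), the function $f_m(g)=u(g,m)-w$ satisfies
$$g^{-1}s(gm)=c_h(m)+f_m(g),\qquad f_m(gh)=\lambda f_m(g).$$

Suppose that $m\neq m'$ are fixed points of $h$ in $M_C$ with $c_h(m)=c_h(m')$. Since $s$ is injective, $s(gm)\ne s(gm')$ for all $g$. So the function $f_m-f_{m'}:G\to V_C\cong\mathbb C$ is nowhere zero. Since $G$ is simply connected, this function has a continuous logarithm $\ell$.

The continuous function $\ell(gh)-\ell(g)$ has exponential $\lambda$, so it is a constant $a$. Then $d\cdot a=\ell(h^d)-\ell(1)=0$. Thus $\lambda=e^a=1$, a contradiction. ∎

## 4. Proof of Theorem A

Let $M^*$ be the set of $m\in M$ that are fixed by $r_o$ for some flex $o$ of the cubic $p(m)$. Let $M^0=M\setminus M^*$.

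**The part $M^*$.** Put
$$N=\{(m,o)\in M\times_{\mathcal X}T_1:\ r_om=m\}.$$
The maps $(m,o)\mapsto m$ and $(m,o)\mapsto r_om$ are continuous lifts to $M$ of the same map to $\mathcal X$. So the set $N$ on which they agree is open and closed. Hence $N$ is a finite covering of $\mathcal X$, possibly empty.

Define two continuous maps over $\mathcal X$:
$$\begin{aligned}
\alpha&:N\to M, & \alpha(m,o)&=m,\\
\beta&:N\to T_1\sqcup T_2, & \beta(m,o)&=c_{r_o}(m)=s(m)+\tfrac12u(r_o,m).
\end{aligned}$$
By part (b) of the lemma, $\beta(m,o)$ is fixed by $r_o$. It therefore has order 1 or 2 for the origin $o$, and so does lie in $T_1\sqcup T_2$.

Both maps are injective. Indeed, if $o\ne o'$ are flexes of $C$, then $r_or_{o'}\in K_C$ acts on $C$ as a nontrivial translation. It fixes no point of $C$, and by part (a) it fixes no point of $M_C$. Hence $r_o$ and $r_{o'}$ have no common fixed point in $C$ or in $M_C$. So each of $\alpha(m,o)$ and $\beta(m,o)$ determines $o$. This proves that $\alpha$ is injective, and together with part (b) it proves that $\beta$ is injective.

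An injective map between coverings of $\mathcal X$ is an isomorphism onto a union of components. So $M^*=\alpha(N)$ is a union of components of $M$. By (F1), the map $\beta\alpha^{-1}$ identifies it with one of
$$\varnothing,\qquad T_1,\qquad T_2,\qquad T_1\sqcup T_2 .$$
The required homotopy from $s\alpha$ to $\beta$ is
$$s_t(m,o)=s(m)+\tfrac t2\,u(r_o,m),\qquad 0\le t\le1 .$$

**The part $M^0$.** Let $M'$ be a component of $M^0$. We may compute its degree over any cubic.

Over any $C$, the group $K_C$ of order 27 acts on $M'_C$. By part (a), all stabilizers lie in $\mu_3$. So every orbit has size 9 or 27, and $9\mid\deg M'$.

The matrix $h=\operatorname{diag}(i,1,-i)\in G$ has order 4 and preserves the cubic $C:\ Y^2Z=X^3-XZ^2$. Its square is $r_o$ for the flex $o=[0{:}1{:}0]$. By the definition of $M^0$, this square fixes no point of $M'_C$. So $\langle h\rangle$ acts freely on $M'_C$, and $4\mid\deg M'$.

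Hence $36\mid\deg M'$. ∎

## 5. Proof of Theorem B

**The obstruction.** Let $C$ be the cubic $Y^2Z=X^3+Z^3$ with origin $[0{:}1{:}0]$, and let $\omega=e^{2\pi i/3}$. The map $[X{:}Y{:}Z]\mapsto[\omega X{:}-Y{:}Z]$ is an automorphism of $C$ of order 6 that fixes the origin. Together with the translations by 3-torsion points, it generates the group of the 54 maps
$$x\longmapsto \zeta x+a\qquad(\zeta^6=1,\ 3a=0).$$
The elements of $G$ that induce these maps form a group $H$ of order 162. The homomorphism $\lambda$ maps $H$ onto the sixth roots of unity, and each of its fibres consists of nine cosets of $\mu_3$.

Let $H_m\subset H$ be the stabilizer of a point $m\in M^0_C$. An element $h\in H$ with $\lambda(h)=-1$ lies in $\mu_3r_o$ for some flex $o$, so $h^3=r_o$. Such an element cannot fix $m$. Thus $\lambda(H_m)\subset\{1,\omega,\omega^2\}$. By part (a), the kernel of $\lambda$ on $H_m$ lies in $\mu_3$. So $|H_m|$ divides 9, and the orbit of $m$ has size 162, 54 or 18.

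If the orbit has size 18, then $H_m$ contains $\mu_3$ and $\omega\in\lambda(H_m)$. So $m$ is fixed by one of $h_1,\dots,h_9$, where these are chosen representatives of the nine cosets in $\lambda^{-1}(\omega)$. Each $h_j$ has exactly $|1-\omega|^2=3$ fixed points on $C$. By part (b), it has at most 3 fixed points in $M_C$. Hence at most 27 points of $M^0_C$ lie in orbits of size 18. Since $2\cdot18>27$, there is at most one such orbit.

The fibre over $C$ of each component of $M^0$ is a union of $H$-orbits. So every component has degree $0$ modulo 54, with at most one exception, which has degree $18$ modulo 54. By Theorem A these degrees are divisible by 4. They are therefore $0$ and $72$ modulo 108, respectively.

Adding $\deg M^*\in\{0,9,27,36\}$ shows that $\deg M$ satisfies $(*)$. If $\deg M=36$, then $M^0$ is empty, so $M$ is homotopic to $T_1\sqcup T_2$.

**Existence.** This part is due to Banerjee and Chen [BC]. For completeness we give an explicit version of their deformation of torsion multisections. Unions of $T_1,T_2,T_3$ have degrees $0,9,27,36,72,81,99$ and $108$. So it suffices, for each $k\geq 1$, to find a multisection of degree $108k$ disjoint from all three.

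For $(C,x)\in T_4$, write $C=\mathbb C/\Lambda$ with $0$ a flex, and let $\wp$ be the Weierstrass function of $\Lambda$. Put
$$v(x)=\frac{\wp(3x)-\wp(6x)}{\wp'(3x)} .$$
Since $3x$ has order 4, this number is finite and nonzero. It does not depend on the choice of flex, and rescaling $(\Lambda,x)$ by $b\in\mathbb C^*$ multiplies it by $b$. So $v$ is a continuous nowhere zero section of $V$ over $T_4$.

Multiply $v$ by a positive continuous function so that $|v|$ equals the length $\delta$ of a shortest nonzero vector of $\Lambda$. On each $C$, take the points
$$x+\frac{j}{72k}\,v(x),\qquad (C,x)\in T_4,\quad j=0,\dots,k-1 .$$
The points of $T_1,\dots,T_4$ on $C$ are all 36-torsion, so they are at least $\delta/36$ apart. Each displacement is shorter than $\delta/72$. Hence these $108k$ points are distinct and avoid $T_1\cup T_2\cup T_3$. They form the required multisection. ∎
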